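\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fn}{f^{(n)}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\title[Compactness in the Wigner concentration problem]{Compactness of maximizing sequences in the Wigner concentration problem, and existence of optimizers below $p=1$}
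\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stra, Svela and Trapasso showed that the supremum
\[
\sup_{f\in L^2(\rd)\setminus\{0\}}\frac{\|Wf\|_{L^p(\Omega)}}{\|f\|_{L^2}^2},
\]
where $Wf$ is the Wigner distribution, is attained when $0<|\Omega|<\infty$ and $1\le p<\infty$. They asked whether it can also be reached by pairs of wave packets that escape in opposite directions. We prove that it cannot: every normalized maximizing sequence is relatively compact in $L^2(\rd)$. We then obtain existence and compactness in the nonconvex range $0<p<1$, for every $\Omega$ with a finite moment of order $6d/p^3$, in particular for every bounded $\Omega$.

The method also covers singular measures whose Fourier transform vanishes at infinity. For instance, concentration on a real-analytic arc in the phase plane has an optimizer if and only if the arc is not a segment.
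\end{abstract}

\subjclass[2020]{49J45, 42B10, 94A12, 81S30}
\keywords{Wigner distribution, time-frequency concentration, concentration compactness, Rajchman measures}

\maketitle

\section{Introduction}

Since its appearance in quantum statistical mechanics \cite{Wigner}, the Wigner distribution has been a standard way to describe where a signal lives in phase space. For $f,g\in L^2(\rd)$ one sets
\[
W(f,g)(z)=\int_{\rd}e^{-2\pi i\xi\cdot y}f\Big(x+\frac y2\Big)\overline{g\Big(x-\frac y2\Big)}\dd y,\qquad z=(x,\xi)\in\rdd,
\]
and $Wf=W(f,f)$. This description is not local: two distant wave packets create an interference pattern halfway between them, whose amplitude does not decay with their distance. A signal may therefore have a large Wigner distribution on a region that is far from all of its components. This is the central difficulty in the concentration problem
\begin{equation}\label{eq-sup}
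L=\sup_{f\in L^2(\rd)\setminus\{0\}}\frac{\big(\int_\Omega|Wf(z)|^p\dd z\big)^{1/p}}{\|f\|_{L^2}^2}.
\end{equation}

For $\Omega=\rdd$ and $p\ge2$ the problem was solved by Lieb \cite{Lieb}. For sets of finite measure, Nicola, Romero and Trapasso \cite{NRT} treated its analogue for the ambiguity function by concentration compactness. They obtained optimizers for $1\le p<\infty$, and compactness of maximizing sequences up to symmetries for $p>1$. Stra, Svela and Trapasso \cite[Theorem 1.1]{SST} then proved that \eqref{eq-sup} is attained whenever $0<|\Omega|<\infty$ and $1\le p<\infty$. See \cite{SSTBJ,ST} for later work on other distributions.

The proof in \cite{SST} ends with an alternative. Either the maximizing sequence has a nonzero weak limit, the \emph{compact profile}, or it breaks up into antipodal pairs of escaping packets, from which one assembles \emph{exotic optimizers}. Whether the second case can occur is \cite[Question 1]{SST}. Svela and Trapasso \cite[Appendix A]{ST} excluded it for sufficiently small and sufficiently large balls. We know of no answer for general sets, and of no existence result for $p<1$. Our main theorem addresses both points.

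\begin{theorem}\label{thm-main}
Let $\Omega\subset\rdd$ be measurable with $0<|\Omega|<\infty$, and let $0<p<\infty$. If $p<1$, assume in addition that
\begin{equation}\label{eq-moment}
\int_\Omega|z|^{6d/p^3}\dd z<\infty,
\end{equation}
as is the case when $\Omega$ is bounded. Then every normalized maximizing sequence for \eqref{eq-sup} has a subsequence that converges in $L^2(\rd)$ to an optimizer.
\end{theorem}

Thus the compact profile exists and carries all of the mass. The statement does not extend to $p=\infty$, where suitable shifts of all even functions are optimizers \cite[Section 5]{SST}. We have not been able to decide whether \eqref{eq-moment} can be dropped for $p<1$. Without it, we obtain the conclusion for a generic set of finite measure (Corollary~\ref{cor-generic}).

The proof applies to more general ways of measuring concentration. A finite measure is called a \emph{Rajchman measure} if its Fourier transform vanishes at infinity. Examples are integrable weights and the surface measure of a sphere.

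\begin{theorem}\label{thm-meas}
Let $\mu\ne0$ be a finite positive Rajchman measure on $\rdd$, and replace the integral in \eqref{eq-sup} by $\int|Wf|^p\dd\mu$. The conclusion of Theorem~\ref{thm-main} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $1\le p<\infty$;
\item[(b)] $0<p<1$, $\int|z|^{6d/p^3}\dd\mu<\infty$, and $\mu$ either has the form $\chi_\Omega\dd z$ or is not absolutely continuous;
\item[(c)] $0<p<1$ and $\mu$ has compact support.
\end{enumerate}
\end{theorem}

Let us describe the argument. In the spirit of Lions \cite{Lions}, we first identify a \emph{problem at infinity}. It gives the exact limit of the functional along a profile decomposition, including all resonances between the fringes of different pairs. The task is then to show that its optimizers have no escaping profile.

For $p\ge1$ the triangle inequality reduces this to a single pair $(f,g)$, and the step missing from \cite{SST} is short. Shifting $f$ and $g$ in opposite directions preserves $|W(f,g)|$. The rigidity conditions found in \cite{SST} must therefore hold for all such shifts at once, and this contradicts Moyal's identity.

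For $p<1$ the profiles cannot be separated from each other, and we argue differently. Maximality forces negative powers of the limiting distribution to be integrable. This yields an Euler--Lagrange equation, which shows that there are finitely many profiles and that they decay. We then bring the profiles back to a large finite distance, where their fringes feel the boundary of $\Omega$. Unless certain Fourier transforms decay quickly, a choice of phases and a small perturbation would beat the supremum, and the jump of $\chi_\Omega$ forbids such decay. The idea of binding distant clusters through a small perturbation goes back to Lieb and Thirring \cite{LT}.

Section~\ref{sec-prel} contains the preliminaries. Section~\ref{sec-cross} introduces the problem at infinity and solves it for $p\ge1$, while Section~\ref{sec-small} deals with $p<1$. The main theorems are deduced in Section~\ref{sec-proof}, and Section~\ref{sec-open} gives some consequences and an open problem.

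\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
Unlabelled norms are Hilbert space norms, and inner products are linear in the first argument. The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of the running variables. Throughout, $\mu\neq0$ is a finite positive Rajchman measure on $\rdd$, and
\[
J(f)=\int|Wf|^p\dd\mu,\qquad \Lambda=\sup_{\|f\|=1}J(f),\qquad L=\Lambda^{1/p}.
\]
We write $[z,a]=x_z\cdot\xi_a-\xi_z\cdot x_a$ and normalize the Fourier transform on phase space as
\[
\widehat\sigma(a)=\int e^{4\pi i[z,a]}\dd\sigma(z).
\]
The inversion and Plancherel formulas then hold with the measure $4^d\dd a$. Since trigonometric polynomials are dense in $L^1(\mu)$, the measure $u\mu$ is Rajchman for every $u\in L^1(\mu)$.

\subsection{Tools from time-frequency analysis}
The following facts are standard \cite{Folland,Grochenig}. Set
\[
\pi(z)f(y)=e^{2\pi i\xi\cdot y}f(y-x),\quad \rho(z)=e^{-\pi ix\cdot\xi}\pi(z),\quad Pf(y)=f(-y),\quad P_z=\rho(2z)P.
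\]
Then $\rho(a)\rho(b)=e^{-\pi i[a,b]}\rho(a+b)$, the operators $P_z$ are unitary and self-adjoint, and
\[
W(f,g)(z)=2^d\langle P_zf,g\rangle,\qquad W(P_zf)(w)=Wf(2z-w).
\]
In particular $\overline{W(f,g)}=W(g,f)$ and $|W(f,g)|\le2^d\|f\|\|g\|$. The functions $W(f,g)$ and $a\mapsto\langle f,\rho(a)g\rangle$ are continuous, vanish at infinity, and have $L^2$ norm $\|f\|\|g\|$. Moyal's identity reads $\langle W(f,g),W(h,k)\rangle=\langle f,h\rangle\overline{\langle g,k\rangle}$, and the covariance formula is
\begin{equation}\label{eq-cov}
W(\rho(a)f,\rho(b)g)(z)=e^{\pi i[a,b]}e^{2\pi i[z,a-b]}\,W(f,g)\Big(z-\frac{a+b}2\Big).
\end{equation}

Let $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$. Then $W\varphi(z)=2^de^{-2\pi|z|^2}$, so $0<\Lambda<\infty$. In the weak sense,
\begin{equation}\label{eq-repr}
f=\int_{\rdd}\langle f,\rho(a)\varphi\rangle\,\rho(a)\varphi\dd a.
\end{equation}
We put $\|f\|_{M^\infty}=\sup_a|\langle f,\rho(a)\varphi\rangle|$.

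The next estimate controls remainders. For $\mu=\chi_\Omega\dd z$ it follows from the bounds of Cordero and Nicola \cite{CN}, as in \cite{NRT}. The Rajchman condition is natural here, since it characterizes the compactly supported measures whose Weyl transform is compact \cite{LS,MV}.

\begin{lemma}\label{lem-rem}
For every $\delta>0$ there is $C_\delta$ such that, for all $f,g\in L^2(\rd)$,
\[
\|W(f,g)\|_{L^2(\mu)}^2\le\big(\delta\|f\|^2+C_\delta\|f\|_{M^\infty}^2\big)\|g\|^2.
\]
\end{lemma}

\begin{proof}
Moyal's identity and \eqref{eq-cov} give the classical formula
\[
\big(W(f,g)\overline{W(h,k)}\big)^{\wedge}(a)=\langle\rho(a)f,h\rangle\overline{\langle\rho(-a)g,k\rangle}.
\]
For $(h,k)=(f,g)$ the right-hand side has $L^1$ norm at most $\|f\|^2\|g\|^2$. By Fourier inversion, every finite complex measure $\sigma$ satisfies
\begin{equation}\label{eq-A}
\Big|\int|W(f,g)|^2\dd\sigma\Big|\le4^d\|\widehat\sigma\|_{L^\infty}\|f\|^2\|g\|^2.
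\end{equation}
For $h=k=\varphi$, Plancherel's theorem gives
\begin{equation}\label{eq-B}
\int|W(f,g)|^2(W\varphi)^2\dd z\le4^d\|f\|_{M^\infty}^2\|g\|^2.
\end{equation}
Since $\widehat\mu$ vanishes at infinity, convolving $\mu$ with a narrow Gaussian produces $0\le q\in L^1\cap L^\infty$ with $4^d\|\widehat\mu-\widehat q\|_{L^\infty}\le\delta/2$. Choose $R$ with $4^d\int_{|z|>R}q\le\delta/2$. Now use \eqref{eq-A} for $\mu-q\dd z$, the pointwise bound on $W(f,g)$ for $q\chi_{\{|z|>R\}}$, and \eqref{eq-B} for $q\chi_{\{|z|\le R\}}\lesssim(W\varphi)^2$.
\end{proof}

\subsection{Profile decomposition}
We use the following result from \cite[Section 2.3]{NRT}, which is based on \cite[Theorem 3.1]{TF}.

\begin{lemma}\label{lem-prof}
Let $\|\fn\|=1$. After passing to a subsequence, there are $f_j\in L^2(\rd)$ and $z_j^{(n)}\in\rdd$ such that the remainders $w_k^{(n)}=\fn-\sum_{j=1}^k\pi(z_j^{(n)})f_j$ satisfy
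\[
\sum_{j=1}^k\|f_j\|^2+\limsup_{n\to\infty}\|w_k^{(n)}\|^2\le1,\qquad\lim_{k\to\infty}\limsup_{n\to\infty}\|w_k^{(n)}\|_{M^\infty}=0,
\]
and $|z_j^{(n)}-z_{j'}^{(n)}|\to\infty$ whenever $j\ne j'$ and $f_j,f_{j'}\ne0$.
\end{lemma}

\section{Cross terms at infinity}\label{sec-cross}

\subsection{The limit problem}
By \eqref{eq-cov}, packets located at $\pm a$ produce fringes with phase $e^{4\pi i[z,a]}$. As $a\to\infty$ this phase becomes equidistributed, which is the asymptotic formula of \cite[Theorem 3.1]{SST}. With several pairs the phases need not become independent, because the locations may satisfy linear relations. We record these relations in a group.

Call $\Gamma$ \emph{admissible} if it is a countable $\Q$-vector space of sequences $\gamma=(\gamma^{(n)})_n$ in $\rdd$ such that $|\gamma^{(n)}|\to\infty$ for every $\gamma\ne0$. Let $G$ be the compact group of characters $\theta$ of the discrete group $\Gamma$, with Haar probability measure $\mathrm d\theta$. Recall that $\int_G\theta(\gamma)\dd\theta=0$ for $\gamma\ne0$. Let $\nu=\mu\otimes\mathrm d\theta$ and $\cH=\ell^2(\Gamma;L^2(\rd))$. For $F,H\in\cH$ define
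\[
\cW(F,H)(z,\theta)=\sum_{\gamma\in\Gamma}\theta(\gamma)\,W(F_\gamma,H_{-\gamma})(z).
\]
This function is continuous and bounded by $2^d\|F\|\|H\|$, and $\overline{\cW(F,H)}=\cW(H,F)$. Hence $\cW F=\cW(F,F)$ is real, and
\[
\cJ(F)=\int_{\rdd\times G}|\cW F|^p\dd\nu
\]
is a continuous functional on $\cH$.

\begin{theorem}\label{thm-limit}
Let $0<p<\infty$.
\begin{enumerate}
\item[(i)] For every admissible $\Gamma$ and every $F\in\cH$ we have $\cJ(F)\le\Lambda\|F\|^{2p}$.
\item[(ii)] If $\|\fn\|=1$ and $J(\fn)\to\Lambda$, then there are an admissible $\Gamma$ and $F\in\cH$ with $\|F\|=1$ and $\cJ(F)=\Lambda$, such that $\fn\rightharpoonup F_0$ along a subsequence.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $F$ have finite support and set $h^{(n)}=\sum_\gamma\rho(\gamma^{(n)})F_\gamma$. We claim that
\begin{equation}\label{eq-finite}
h^{(n)}\rightharpoonup F_0,\qquad\|h^{(n)}\|\to\|F\|,\qquad J(h^{(n)})\to\cJ(F).
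\end{equation}
The first two statements hold because $\rho(a)\to0$ weakly as $a\to\infty$. Expand $Wh^{(n)}$ by \eqref{eq-cov}. The terms indexed by $\gamma,\gamma'$ with $\gamma+\gamma'\ne0$ tend to zero pointwise and boundedly. The remaining terms add up to $\cW F(z,\theta_z^{(n)})$, where $\theta_z^{(n)}(\gamma)=e^{4\pi i[z,\gamma^{(n)}]}$. So it suffices to show that
\[
\int\Phi\big(\cW F(z,\theta_z^{(n)})\big)\dd\mu(z)\to\int\Phi(\cW F)\dd\nu
\]
for every continuous $\Phi$. By uniform approximation we may take $\Phi$ to be a polynomial. Then $\Phi(\cW F)$ is a finite sum $\sum_\gamma u_\gamma(z)\theta(\gamma)$ with bounded $u_\gamma$, and the left-hand side equals $\sum_\gamma\widehat{u_\gamma\mu}(\gamma^{(n)})$. By the Rajchman property this tends to $\int u_0\dd\mu$, which is the right-hand side. This proves \eqref{eq-finite}, and (i) follows by density.

\smallskip\noindent\textbf{Step 2.} Apply Lemma~\ref{lem-prof} to $\fn$ and ignore the indices with $f_j=0$. By a diagonal argument we may assume that each finite rational combination of the sequences $z_j=(z_j^{(n)})_n$ either converges or tends to infinity. In the $\Q$-span of these sequences, let $\Gamma$ be a complement of the subspace of convergent sequences. Then $\Gamma$ is admissible, and $z_j=\gamma_j+b_j$ with $b_j$ convergent and with distinct $\gamma_j\in\Gamma$. Moreover,
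\[
\pi(z_j^{(n)})f_j=\rho(\gamma_j^{(n)})\,c_j^{(n)}\rho(b_j^{(n)})f_j,\qquad|c_j^{(n)}|=1.
\]
Along a further subsequence, $c_j^{(n)}\rho(b_j^{(n)})f_j$ converges in norm for each $j$. Call the limit $F_{\gamma_j}$, and put $F_\gamma=0$ for all other $\gamma$. Then $\|F\|\le1$.

\smallskip\noindent\textbf{Step 3.} Let $h_k^{(n)}=\sum_{j\le k}\rho(\gamma_j^{(n)})F_{\gamma_j}$ and $r_k^{(n)}=\fn-h_k^{(n)}$, so that $\|r_k^{(n)}-w_k^{(n)}\|\to0$ as $n\to\infty$. Since
\[
W\fn-Wh_k^{(n)}=W(r_k^{(n)},\fn)+\overline{W(r_k^{(n)},h_k^{(n)})},
\]
Lemmas~\ref{lem-rem} and~\ref{lem-prof} give $\lim_k\limsup_n\|W\fn-Wh_k^{(n)}\|_{L^2(\mu)}=0$. Both distributions are bounded by $2^{d+1}$ for large $n$, and $|t|^p$ is uniformly continuous on bounded intervals. Therefore $\lim_k\limsup_n|J(\fn)-J(h_k^{(n)})|=0$. By \eqref{eq-finite} and the continuity of $\cJ$ we get $\cJ(F)=\Lambda$, and (i) forces $\|F\|=1$.

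Finally, \eqref{eq-finite} and the $M^\infty$ bound on $r_k^{(n)}$ show that $\langle\fn-F_0,\rho(a)\varphi\rangle\to0$ for every $a$. Hence $\fn\rightharpoonup F_0$.
\end{proof}

We call $F\in\cH$ a \emph{generalized optimizer} if $\|F\|=1$ and $\cJ(F)=\Lambda$.

\subsection{A strict inequality}
Let $\cC_p=\big(\frac1{2\pi}\int_0^{2\pi}|\cos t|^p\dd t\big)^{1/p}$. The non-strict form of the next inequality, and the first consequence of equality in its proof, are taken from \cite[Section 3]{SST}. We repeat the argument because $\mu$ is now a general measure.

\begin{prop}\label{prop-strict}
If $1\le p<\infty$ and $f,g\in L^2(\rd)$ are not both zero, then
\[
2\,\cC_p\|W(f,g)\|_{L^p(\mu)}<L\big(\|f\|^2+\|g\|^2\big).
\]
\end{prop}

\begin{proof}
Put $D=Wf+Wg$ and $Y_t=2\Re(e^{-it}W(f,g))$, so that $W(f\pm e^{it}g)=D\pm Y_t$. By the definition of $L$ and the parallelogram law,
\[
2\|Y_t\|_{L^p(\mu)}\le\big\||D+Y_t|+|D-Y_t|\big\|_{L^p(\mu)}\le2L\big(\|f\|^2+\|g\|^2\big).
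\]
The mean of $\|Y_t\|_{L^p(\mu)}^p$ over $t\in[0,2\pi]$ is $(2\cC_p\|W(f,g)\|_{L^p(\mu)})^p$, which gives the non-strict inequality.

Suppose that equality holds. By continuity, the display consists of equalities for every $t$, and so $|D|\le|Y_t|$ everywhere on $\supp\mu$. At each point some $Y_t$ vanishes. Thus $Wf+Wg=0$ on $\supp\mu$.

By \eqref{eq-cov}, equality also holds for the pair $(\rho(a)f,\rho(-a)g)$, for every $a\in\rdd$. Fixing one point $z\in\supp\mu$, we obtain
\[
Wf(z-a)+Wg(z+a)=0\qquad\text{for all }a\in\rdd.
\]
This says that $W(P_zf)+Wg$ vanishes on the whole phase space. Moyal's identity then gives $\|f\|^4+\|g\|^4+2|\langle P_zf,g\rangle|^2=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor-convex}
If $1\le p<\infty$, every generalized optimizer satisfies $F_\gamma=0$ for all $\gamma\ne0$.
\end{corollary}

\begin{proof}
Summing over the unordered pairs $\{\gamma,-\gamma\}$ with $\gamma\neq0$, we have
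\[
\cW F=WF_0+\sum_{\{\gamma,-\gamma\}}2\Re\big(\theta(\gamma)W(F_\gamma,F_{-\gamma})\big).
\]
Each $\theta(\gamma)$ is uniformly distributed on the unit circle, since $\int_G\theta(\gamma)^k\dd\theta=0$ for $k\in\Z\setminus\{0\}$. Hence
\[
L=\|\cW F\|_{L^p(\nu)}\le L\|F_0\|^2+\sum_{\{\gamma,-\gamma\}}2\,\cC_p\|W(F_\gamma,F_{-\gamma})\|_{L^p(\mu)}.
\]
If some pair were nonzero, Proposition~\ref{prop-strict} would make the right-hand side strictly smaller than $L\|F\|^2=L$.
\end{proof}

\section{The nonconvex range}\label{sec-small}

This section proves the counterpart of Corollary~\ref{cor-convex} for $p<1$.

\begin{theorem}\label{thm-small}
In cases \textup{(b)} and \textup{(c)} of Theorem~\ref{thm-meas}, every generalized optimizer satisfies $F_\gamma=0$ for all $\gamma\ne0$.
\end{theorem}

We argue by contradiction. Throughout the section, $F$ is a generalized optimizer with $F_\beta\ne0$ for some fixed $\beta\ne0$, and $X=\cW F$. In both cases $\mu$ has a finite moment of order $N=6d/p^3$. Fix $\alpha$ and $s$ with
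\begin{equation}\label{eq-param}
\max\{1,2p\}<\alpha<1+p,\qquad\frac{2d\alpha}{p(\alpha-1)}<s<\frac{\alpha-1}{\alpha-p}\,N-2d.
\end{equation}
This is possible for $\alpha$ close to $1+p$, because $2d(1+p)/p^2<6d/p^2-2d$. Note that $2d<s<N$.

Write $g\delta_\gamma$ for the element of $\cH$ whose only entry is $g$, at the site $\gamma$. Since $\beta\ne-\beta$, we have $\cW(g\delta_{-\beta})=0$. The escaping profile therefore supplies variations along which $\cW$ is exactly affine:
\begin{equation}\label{eq-affine}
\cW(F+tg\delta_{-\beta})=X+tY_g,\qquad Y_g=2\Re\big(\theta(\beta)W(F_\beta,g)\big),\qquad t\in\R.
\end{equation}
We will also use that
\begin{equation}\label{eq-complex}
Y_g+iY_{ig}=2\,\theta(\beta)W(F_\beta,g).
\end{equation}

\subsection{Integrability of negative powers}
Because of the cusp of $|t|^p$ at the origin, a small perturbation is very profitable wherever $X$ is small. An optimizer can thus be small only rarely. The following computation makes this quantitative.

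\begin{lemma}\label{lem-kernel}
Let $\eta(t)=(1+t)^p+|1-t|^p-2$. Then $K(u)=\int_u^\infty\eta(t)\,t^{-1-\alpha}\dd t$ is finite and positive for every $u\ge0$.
\end{lemma}

\begin{proof}
The integral converges absolutely, as $\eta(t)=O(t^2)$ at zero and $\eta(t)=O(t^p)$ at infinity. The function $\eta$ is negative on $(0,1]$ and increases to infinity on $[1,\infty)$, so it changes sign at a single point $t_0>0$. The substitution $t=1/r$ gives
\begin{align*}
\int_0^\infty\eta(t)\,t^{-2-p}\dd t&=\int_0^\infty\big((r+1)^p+|r-1|^p-2r^p\big)\dd r\\
&=\lim_{R\to\infty}\frac{(R+1)^{p+1}+(R-1)^{p+1}-2R^{p+1}}{p+1}=0.
\end{align*}
Therefore
\[
K(0)=\int_0^\infty\eta(t)\,t^{-2-p}\big(t^{1+p-\alpha}-t_0^{1+p-\alpha}\big)\dd t>0.
\]
Finally, $K$ increases on $[0,t_0]$ and then decreases strictly to zero.
\end{proof}

\begin{lemma}\label{lem-neg}
We have $X\ne0$ $\nu$-almost everywhere, and
\begin{gather}
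\int|X|^{p-\alpha}|Y_g|^\alpha\dd\nu\lesssim\|g\|^\alpha\qquad(g\in L^2(\rd)),\label{eq-neg1}\\
\int(1+|z|)^s|X|^{p-1}\dd\nu<\infty.\label{eq-neg2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|g\|=1$. The two numbers $\|F\pm tg\delta_{-\beta}\|^2$ have mean $1+t^2$. By Theorem~\ref{thm-limit}(i), \eqref{eq-affine} and the concavity of the $p$-th power,
\[
\int\big(|X+tY_g|^p+|X-tY_g|^p-2|X|^p\big)\dd\nu\le2\Lambda\big((1+t^2)^p-1\big).
\]
Multiply by $t^{-1-\alpha}$ and integrate over $t>\varepsilon$. The right-hand side stays bounded as $\varepsilon\to0$, since $2p<\alpha<2$. On the left Fubini's theorem applies, and the integral in $t$ equals
\[
\begin{cases}
|X|^{p-\alpha}|Y_g|^\alpha K(\varepsilon|Y_g/X|)&\text{if }X\ne0,\\
2|Y_g|^p\varepsilon^{p-\alpha}/(\alpha-p)&\text{if }X=0.
\end{cases}
\]
This is nonnegative by Lemma~\ref{lem-kernel}. Fatou's lemma shows that $Y_g=0$ almost everywhere on $\{X=0\}$, and that \eqref{eq-neg1} holds with the integral taken over $\{X\ne0\}$.

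Now choose $g=P_{z_0}F_\beta$. There is $r>0$, independent of $z_0$, such that
\[
|W(F_\beta,g)(z)|=2^d|\langle\rho(2z_0-2z)F_\beta,F_\beta\rangle|\ge\|F_\beta\|^2\qquad\text{for }|z-z_0|\le r.
\]
Apply the previous conclusions to $g$ and $ig$ and use \eqref{eq-complex}. It follows that $X\ne0$ almost everywhere, and that $\int_{Q_j\times G}|X|^{p-\alpha}\dd\nu\lesssim1$ uniformly over the cubes $Q_j=j+[0,1)^{2d}$, $j\in\Z^{2d}$. By H\"older's inequality and the moment condition,
\[
\int_{Q_j\times G}|X|^{p-1}\dd\nu\lesssim\mu(Q_j)^{\frac{\alpha-1}{\alpha-p}}\lesssim(1+|j|)^{-\frac{\alpha-1}{\alpha-p}N}.
\]
Summing over $j$ and using \eqref{eq-param} gives \eqref{eq-neg2}.
\end{proof}

\subsection{Number and decay of the profiles}
By \eqref{eq-neg2}, the real function $\psi=|X|^{p-1}\operatorname{sgn}X$ belongs to $L^1(\nu)$. Set
\[
\psi_\gamma(z)=\int_G\psi(z,\theta)\,\theta(\gamma)\dd\theta,
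\]
so that $\psi_\gamma\in L^1(\mu)$ and $\psi_{-\gamma}=\overline{\psi_\gamma}$. We will use the elementary bounds
\begin{equation}\label{eq-elem}
\big||1+u|^p-1\big|\le|u|,\qquad\big||1+u|^p-1-pu\big|\lesssim|u|^\alpha\qquad(u\in\R).
\end{equation}

\begin{lemma}\label{lem-EL}
For all $\gamma\in\Gamma$ and $g\in L^2(\rd)$,
\begin{equation}\label{eq-EL}
\int\psi_\gamma\,W(F_\gamma,g)\dd\mu=\Lambda\langle F_{-\gamma},g\rangle.
\end{equation}
The set $S=\{\gamma:F_\gamma\ne0\}$ is finite, $S=-S$, and
\begin{equation}\label{eq-decay}
|\langle F_\gamma,\rho(a)\varphi\rangle|\lesssim(1+|a|)^{-s}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $H=g\delta_{-\gamma}$. The function $t\mapsto\cJ(F+tH)-\Lambda\|F+tH\|^{2p}$ has a maximum at $t=0$. By \eqref{eq-elem}, the difference quotients of $|\cW(F+tH)|^p$ at $t=0$ are dominated by a multiple of $|X|^{p-1}$ for $|t|\le1$. Differentiating under the integral gives $\Re\int\psi\,\cW(F,H)\dd\nu=\Lambda\Re\langle F,H\rangle$. Applying this to $g$ and $ig$ yields \eqref{eq-EL}.

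\smallskip\noindent\textbf{Step 2.} From \eqref{eq-EL} we get $\Lambda\|F_{-\gamma}\|\le2^d\|\psi_\gamma\|_{L^1(\mu)}\|F_\gamma\|$. Using this for $\gamma$ and $-\gamma$, we see that $S=-S$ and
\begin{equation}\label{eq-lower}
\|\psi_\gamma\|_{L^1(\mu)}\ge2^{-d}\Lambda\qquad(\gamma\in S).
\end{equation}
On the other hand, $\psi$ can be approximated in $L^1(\nu)$, with error less than $2^{-d}\Lambda$, by a finite sum $\sum_\gamma u_\gamma(z)\theta(-\gamma)$. The bound \eqref{eq-lower} fails for every $\gamma$ absent from this sum, so $S$ is finite.

\smallskip\noindent\textbf{Step 3.} Let $u(a)=\max_{\gamma\in S}|\langle F_\gamma,\rho(a)\varphi\rangle|\le1$. Take $g=\rho(b)\varphi$ in \eqref{eq-EL}, expand $F_\gamma$ by \eqref{eq-repr}, and use \eqref{eq-cov} with $c=a+b$. This gives
\[
u(b)\le\int_{\rdd}A(c,b)\,u(c-b)\dd c,
\]
where
\[
A(c,b)=\frac1\Lambda\sum_{\gamma\in S}\Big|\int e^{2\pi i[z,c-2b]}\,W\varphi\Big(z-\frac c2\Big)\psi_\gamma(z)\dd\mu(z)\Big|.
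\]
For fixed $c$, the Rajchman property gives $A(c,b)\to0$ as $b\to\infty$. Moving the absolute values inside the integrals produces a majorant independent of $b$, which is integrable against $(1+|c|)^s\dd c$ by \eqref{eq-neg2}. By dominated convergence there is $R_0$ such that
\[
\int_{\rdd}(1+|c|)^sA(c,b)\dd c\le\frac12\qquad\text{for }|b|\ge R_0.
\]
The bounded weights $v_R(b)=\min\{(1+|b|)^s,R\}$ satisfy $v_R(b)\le(1+|c|)^sv_R(c-b)$. Hence $v_R(b)u(b)\le\frac12\sup(v_Ru)$ for $|b|\ge R_0$, and so $\sup(v_Ru)\le(1+R_0)^s$. Letting $R\to\infty$ proves \eqref{eq-decay}.
\end{proof}

If two functions $f,g$ satisfy the decay bound in \eqref{eq-decay}, then
\begin{equation}\label{eq-overlap}
|\langle\rho(a)f,g\rangle|+|W(f,g)(a)|\lesssim(1+|a|)^{-s}.
\end{equation}
Indeed, by \eqref{eq-repr} the first term is controlled by the convolution of $(1+|\cdot|)^{-s}$ with itself, and $s>2d$. The second term equals $2^d|\langle\rho(2a)Pf,g\rangle|$, and $Pf$ satisfies the same decay bound as $f$.

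\subsection{Bringing the profiles back from infinity}
We now test the original problem on functions built from the profiles, placed at large but finite distances and with arbitrary phases $\theta$. Their deficit is nonnegative for every $\theta$ and small on average. All of its Fourier coefficients in $\theta$ must then be small.

\begin{lemma}\label{lem-cont}
For every $\gamma\in\Gamma$, the measure $\psi_\gamma\mu$ has a continuous density with respect to Lebesgue measure.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Test functions.} Since $\Gamma$ is countable, there is an injective $\Q$-linear map $\ell\colon\Gamma\to\R$. Define $e_{a,z}\in G$ by $e_{a,z}(\gamma)=e^{4\pi i\ell(\gamma)[z,a]}$. Fix a Schwartz function $g$ and let $F^t=F+tg\delta_{-\beta}$, which is supported in $S$. For $0\le t\le1$, $|a|\ge1$ and $\theta\in G$, put
\[
h=\sum_{\gamma\in S}\theta(\gamma/2)\,\rho(\ell(\gamma)a)F^t_\gamma\in L^2(\rd).
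\]
All constants below are independent of $t$, $a$ and $\theta$. By \eqref{eq-overlap} and the injectivity of $\ell$, we have $\|h\|^2=\|F^t\|^2+O(|a|^{-s})$. By \eqref{eq-cov} and \eqref{eq-affine},
\[
Wh(z)=(X+tY_g)(z,\theta e_{a,z})+E(z),
\]
where $E$ collects the terms indexed by $\gamma,\gamma'\in S$ with $\gamma+\gamma'\ne0$. These terms are centered at the points $\ell(\gamma+\gamma')a/2$. So $E$ is bounded, and by \eqref{eq-overlap} there is $c>0$ such that $|E(z)|\lesssim|a|^{-s}$ for $|z|\le c|a|$. Consequently
\[
\int|E|^p\dd\mu\lesssim|a|^{-sp}+|a|^{-N}\lesssim|a|^{-sp}.
\]
Since $J(h)\le\Lambda\|h\|^{2p}$ and the $p$-th power is subadditive, there is $C_0$ such that
\[
D(\theta)\coloneqq\Lambda\|F^t\|^{2p}+C_0|a|^{-sp}-\int\big|(X+tY_g)(z,\theta e_{a,z})\big|^p\dd\mu(z)\ge0.
\]

\smallskip\noindent\textbf{Step 2.} \emph{The mean deficit.} By \eqref{eq-elem} and \eqref{eq-neg1},
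\begin{equation}\label{eq-taylor}
\big\||X+tY_g|^p-|X|^p-pt\,\psi Y_g\big\|_{L^1(\nu)}\lesssim t^\alpha.
\end{equation}
Together with \eqref{eq-EL}, this gives $\cJ(F^t)=\Lambda+2p\Lambda t\Re\langle F_{-\beta},g\rangle+O(t^\alpha)$. By concavity, $\|F^t\|^{2p}\le1+2pt\Re\langle F_{-\beta},g\rangle+pt^2\|g\|^2$. The linear terms cancel, and the invariance of Haar measure yields
\[
\int_GD\dd\theta=\Lambda\|F^t\|^{2p}-\cJ(F^t)+C_0|a|^{-sp}\lesssim t^\alpha+|a|^{-sp}.
\]

\smallskip\noindent\textbf{Step 3.} \emph{Fourier decay.} Let $m\in\Gamma\setminus\{0\}$. Since $D\ge0$, we have $|\int_GD(\theta)\theta(m)\dd\theta|\le\int_GD\dd\theta$. After translating $\theta$ by $e_{a,z}$, this reads
\[
\Big|\int|X+tY_g|^p\,\theta(m)\,e^{-4\pi i\ell(m)[z,a]}\dd\nu\Big|\lesssim t^\alpha+|a|^{-sp}.
\]
Apply this with $t=0$ and with $t=|a|^{-sp/\alpha}$, subtract, use \eqref{eq-taylor}, and divide by $t$. We obtain
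\[
\Big|\int\psi\,Y_g\,\theta(m)\,e^{-4\pi i\ell(m)[z,a]}\dd\nu\Big|\lesssim|a|^{-sp(\alpha-1)/\alpha}.
\]
The same holds for $ig$. By \eqref{eq-complex}, the finite measure $\sigma=\psi_{\beta+m}W(F_\beta,g)\,\mu$ therefore satisfies
\begin{equation}\label{eq-sigma}
|\widehat\sigma(-\ell(m)a)|\lesssim|a|^{-sp(\alpha-1)/\alpha}\qquad(|a|\ge1).
\end{equation}
Here $\ell(m)\ne0$, and $sp(\alpha-1)/\alpha>2d$ by \eqref{eq-param}. So $\widehat\sigma$ is integrable and $\sigma$ has a continuous density.

For each $z_0$ we can choose the Schwartz function $g$ so that $W(F_\beta,g)(z_0)=2^d\langle P_{z_0}F_\beta,g\rangle\ne0$. Thus $\psi_{\beta+m}\mu$ has a continuous density near every point. This proves the lemma for $\gamma\ne\beta$, and the remaining case follows from $\psi_\beta=\overline{\psi_{-\beta}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-small}]
\emph{Case} (b). For $\mu$-almost every $z$, the quantity $M(z)=\int_G|X(z,\theta)|^p\dd\theta$ is positive and
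\[
M(z)=\int_G\psi X\dd\theta=\sum_{\gamma\in S}\psi_\gamma(z)\,W(F_\gamma,F_{-\gamma})(z).
\]
The numbers $W(F_\gamma,F_{-\gamma})(z)$ are Fourier coefficients of $X(z,\cdot)$, and $|X|\le2^d$. Their moduli are thus at most $\int_G|X|\dd\theta\le2^{d(1-p)}M(z)$. It follows that
\[
\sum_{\gamma\in S}|\psi_\gamma|\ge c_0\coloneqq2^{-d(1-p)}\qquad\mu\text{-almost everywhere}.
\]
By Lemma~\ref{lem-cont}, $\sum_{\gamma\in S}|\psi_\gamma|\,\mu=q\dd z$ with $q$ continuous. In particular $\mu$ is absolutely continuous, so by assumption $\mu=\chi_\Omega\dd z$. Then $q\ge c_0$ almost everywhere on $\Omega$, and $q=0$ almost everywhere on its complement. Both sets have positive measure. By the intermediate value theorem, $\{0<q<c_0\}$ is a nonempty open set of measure zero, which is impossible.

\smallskip\noindent\emph{Case} (c). Now \eqref{eq-neg2} holds with any exponential weight. Step 3 of Lemma~\ref{lem-EL} therefore works with $e^{|\cdot|}$ in place of $(1+|\cdot|)^s$. It gives the bound $e^{-|a|}$ in \eqref{eq-decay}, and hence $e^{-|a|/2}$ in \eqref{eq-overlap}. In the proof of Lemma~\ref{lem-cont} the error $|a|^{-sp}$ is then replaced by $e^{-c|a|}$ for some $c>0$. Taking $t=e^{-c|a|/\alpha}$, we find that the left-hand side of \eqref{eq-sigma} decays exponentially. So $\sigma$ has a real-analytic density with compact support, and $\sigma=0$. With $m=-2\beta$ and $g$ arbitrary, this gives $\psi_{-\beta}=0$ $\mu$-almost everywhere, contradicting \eqref{eq-lower}.
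\end{proof}

\section{Proof of Theorems~\ref{thm-main} and~\ref{thm-meas}}\label{sec-proof}

Let $\mu$ and $p$ be as in Theorem~\ref{thm-meas}, and let $\fn$ be a normalized maximizing sequence. By Theorem~\ref{thm-limit}, a subsequence converges weakly to the entry $F_0$ of a generalized optimizer $F$. All other entries of $F$ vanish, by Corollary~\ref{cor-convex} in case (a) and by Theorem~\ref{thm-small} in cases (b) and (c). Hence $\|F_0\|=1=\|\fn\|$ and the convergence is strong. Since $J$ is continuous, $F_0$ is an optimizer.

Theorem~\ref{thm-main} is the special case $\mu=\chi_\Omega\dd z$, which is Rajchman by the Riemann--Lebesgue lemma. \qed

\section{Consequences and open problems}\label{sec-open}

\subsection{Stability and the strict gap}
The \emph{essential concentration value} $L^{\mathrm{ess}}$, introduced in \cite{ST}, is the supremum of $\limsup_nJ(\fn)^{1/p}$ over all normalized sequences $\fn\rightharpoonup0$.

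\begin{corollary}
Under the assumptions of Theorem~\ref{thm-meas}, the set $\mathcal O$ of normalized optimizers is compact and $L^{\mathrm{ess}}<L$. For every $\varepsilon>0$ there is $\delta>0$ such that $\|f\|=1$ and $J(f)\ge\Lambda-\delta$ imply $\operatorname{dist}(f,\mathcal O)\le\varepsilon$.
\end{corollary}

\begin{proof}
The compactness of $\mathcal O$ and the last statement follow directly from Theorem~\ref{thm-meas}. If $\fn\rightharpoonup0$ is normalized, the compactness of $\mathcal O$ gives $\operatorname{dist}(\fn,\mathcal O)\to\sqrt2$. Taking $\varepsilon=1$, we get $(L^{\mathrm{ess}})^p\le\Lambda-\delta$.
\end{proof}

\subsection{Concentration on curves}
The following dichotomy shows that the Rajchman hypothesis cannot be omitted from Theorem~\ref{thm-meas}.

\begin{corollary}
Let $d=1$ and $0<p<\infty$, and let $\sigma$ be arc length on a compact regular real-analytic arc in $\R^2$. Then $\int|Wf|^p\dd\sigma$ attains its supremum over $\|f\|=1$ if and only if the arc is not a segment.
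\end{corollary}

\begin{proof}
An analytic curve that is not contained in a line has finite type, so smooth compactly supported densities on it are Rajchman \cite[Chapter VIII, \S3.2]{Stein}. If the arc is not a segment, $\sigma$ is absolutely continuous with respect to such a measure, and Theorem~\ref{thm-meas} applies.

If the arc is a segment, we may assume by translation and symplectic covariance that it lies on the line $\xi=0$. For $\varphi_\lambda=\lambda^{-1/2}\varphi(\cdot/\lambda)$ we have $W\varphi_\lambda(x,0)=2e^{-2\pi x^2/\lambda^2}\to2$ as $\lambda\to\infty$. A normalized optimizer would thus satisfy $|\langle P_zf,f\rangle|=1$, that is $P_zf=\pm f$, at two distinct points $z,z'$. It would be an eigenfunction of $\rho(a)$ with $a=2(z-z')$. This is impossible, since $\langle\rho(ka)f,f\rangle\to0$ as $k\to\infty$.
\end{proof}

\subsection{Sets without moments}
Let $\mathcal M$ be the complete metric space of subsets of $\rdd$ of finite measure, modulo null sets, with distance $|\Omega\triangle\Omega'|$.

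\begin{corollary}\label{cor-generic}
For each $0<p<1$, the conclusion of Theorem~\ref{thm-main} holds for all $\Omega$ in a dense $G_\delta$ subset of $\mathcal M$.
\end{corollary}

\begin{proof}
Let $\Pi_j$ be finite-rank orthogonal projections increasing to the identity of $L^2(\rd)$. Let $U_k$ consist of those $\Omega$ such that, for some $j$,
\[
\sup\Big\{\int_\Omega|Wf|^p:\|f\|=1,\ \|f-\Pi_jf\|\ge\frac1k\Big\}<\sup_{\|f\|=1}\int_\Omega|Wf|^p.
\]
Both sides are Lipschitz functions of $\Omega$, so $U_k$ is open. By Theorem~\ref{thm-main} it contains every bounded set of positive measure, so it is dense. If $\Omega\in\bigcap_kU_k$, every normalized maximizing sequence is totally bounded, and the conclusion follows.
\end{proof}

Theorem~\ref{thm-limit} provides a generalized optimizer for every set of finite positive measure and every $p>0$. The moment condition is used only afterwards, to show that the profiles are finitely many and interact weakly at large distances. We have not tried to optimize the exponent in \eqref{eq-moment}, but our argument does need polynomial decay.

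\begin{question}
Let $0<p<1$. Is there a set of finite positive measure for which the supremum \eqref{eq-sup} is not attained?
\end{question}

\begin{thebibliography}{99}

\bibitem{CN} E. Cordero and F. Nicola, \emph{Sharp integral bounds for Wigner distributions}, Int. Math. Res. Not. IMRN (2018), no. 6, 1779--1807.

\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Grochenig} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{Lieb} E. H. Lieb, \emph{Integral bounds for radar ambiguity functions and Wigner distributions}, J. Math. Phys. 31 (1990), 594--599.

\bibitem{LT} E. H. Lieb and W. E. Thirring, \emph{Universal nature of van der Waals forces for Coulomb systems}, Phys. Rev. A 34 (1986), 40--46.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

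\bibitem{LS} F. Luef and H. J. Samuelsen, \emph{Fourier restriction for Schatten class operators and functions on phase space}, arXiv:2407.16259.

\bibitem{MV} M. Mishra and M. K. Vemuri, \emph{The Weyl transform of a compactly supported distribution}, arXiv:2409.16835.

\bibitem{NRT} F. Nicola, J. L. Romero and S. I. Trapasso, \emph{On the existence of optimizers for time-frequency concentration problems}, Calc. Var. Partial Differential Equations 62 (2023), no. 1; arXiv:2112.09675.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SST} F. Stra, E. Svela and S. I. Trapasso, \emph{On the existence of optimizers for nonlinear time-frequency concentration problems: the Wigner distribution}, J. Math. Pures Appl. 212 (2026), 103919; arXiv:2510.18683.

\bibitem{SSTBJ} F. Stra, E. A. T. Svela and S. I. Trapasso, \emph{On the existence of optimizers for nonlinear time-frequency concentration problems: the Born--Jordan distribution}, arXiv:2605.10535.

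\bibitem{ST} E. A. T. Svela and S. I. Trapasso, \emph{A quantum harmonic analysis approach to nonlinear time-frequency concentration}, arXiv:2605.28786.

\bibitem{TF} K. Tintarev and K.-H. Fieseler, \emph{Concentration Compactness: Functional-Analytic Grounds and Applications}, Imperial College Press, 2007.

\bibitem{Wigner} E. Wigner, \emph{On the quantum correction for thermodynamic equilibrium}, Phys. Rev. 40 (1932), 749--759.

\end{thebibliography}

\end{document}
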